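\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nonexample}[theorem]{Non-example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\A{{\mathcal{A}}}
\def\cL{{\mathcal{L}}}
\def\cS{{\mathcal{S}}}
\def\cT{{\mathcal{T}}}
\def\cU{{\mathcal{U}}}
\def\C{{\mathbb{C}}}
\def\M{{\mathbb{M}}}
\def\bp{{\mathbf{p}}}
\def\one{{\mathbf{1}}}
\def\spn{\operatorname{span}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title[Singly generated R$^*$-algebras]{On singly generated R$^*$-algebras:
Completions, embeddings and lattices of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

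\begin{abstract}
An R$^*$-algebra is a $^*$-algebra of Hilbert space operators all of whose elements have finite spectrum.
Yang, Hou and Fang recently showed that a finitely generated R$^*$-algebra can be infinite-dimensional.
We determine exactly which AF C$^*$-algebras are completions of finitely generated R$^*$-algebras.
In each of them one generator suffices, and such generators are dense.
We prove that every countably generated R$^*$-algebra embeds in a singly generated one.
We also construct continuum many pairwise nonisomorphic simple singly generated R$^*$-algebras with the same completion and isomorphic lattices of projections, which answers a question of Mori.
\end{abstract}
\maketitle

\section{Introduction}
Let $B(H)$ be the algebra of bounded operators on a complex Hilbert space $H$.
For $x\in B(H)$, let $\A(x)$ and $\A^*(x)$ be the algebra and the $^*$-algebra generated by $x$, with no closure taken.
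Building on work of Sz\H{u}cs and Tak\'acs, Mori \cite[Theorem 2.1]{M} proved that several conditions on a $^*$-subalgebra $A\subset B(H)$ are equivalent.
Among them are von Neumann regularity, finiteness of all spectra, and finite-dimensionality of $\A(x)$ for all $x\in A$.
Such an $A$ is called an \emph{R$^*$-algebra}.
The basic examples are the \emph{ultramatricial} algebras, that is, directed unions of finite-dimensional C$^*$-algebras.

The fifteenth of Kadison's problems of 1967 \cite{Ge} asks whether every finitely generated R$^*$-algebra is finite-dimensional.
If this were so, one could replace $\A(x)$ by $\A^*(x)$ in Mori's theorem.
Yang, Hou and Fang \cite{YHF} gave a negative answer: they constructed an infinite-dimensional R$^*$-algebra that is generated by three projections and embeds in every II$_1$ factor.
This leads to the following problem, whose second part is the finitely generated case of \cite[Question 9.9]{M}.

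\begin{problem}
Which algebras can a finitely generated R$^*$-algebra contain, and what can its completion be?
\end{problem}

We answer the first part completely.
Every R$^*$-algebra of countable dimension embeds in an R$^*$-algebra of the form $\A^*(x)$, and also in one generated by three projections (Theorem \ref{embed}).
For algebraic algebras with no involution or norm, embedding theorems of this kind were obtained by Alahmadi, Alsulami, Jain and Zelmanov \cite{AAJZ}.

We answer the second part for all AF C$^*$-algebras (Corollary \ref{af}).
Apart from separability there are exactly two obstructions, and both concern ideals.
When they vanish, the elements $x$ for which $\A^*(x)$ is a dense R$^*$-subalgebra form a dense set.
This applies to every simple unital separable AF algebra.
Thiel \cite{Th} had shown that generators in the C$^*$-algebraic sense are dense in every separable AF algebra; here every polynomial in the generator and its adjoint must also have finite spectrum.
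Both answers follow from Theorem \ref{main}, which is not restricted to ultramatricial algebras.

Ultramatricial algebras of countable dimension are classified by their completions, and also by their lattices of projections \cite[Theorems 7.1 and 7.5]{M}.
Mori asked whether the lattice classifies all R$^*$-algebras of countable dimension \cite[Question 9.8]{M}.
Theorem \ref{lattice} shows that it does not, even in combination with the completion.

Section \ref{statement} states the main theorem and proves that the two obstructions are necessary.
Section \ref{corners} contains two lemmas on corners, and Section \ref{families} the inductive step of the construction.
The generator is built in Section \ref{generator}.
Section \ref{lattices} treats lattices of projections, and Section \ref{questions} records what remains open.

Layered constructions in which Clifford generators and Schur complements keep spectra finite appear first in \cite{YHF}.
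Section \ref{families} uses the same two tools, and carries the construction out inside a prescribed R$^*$-algebra, so that all of that algebra is generated.
No result of \cite{YHF} is needed in our proofs.

\section{Finitely generated R$^*$-algebras and their ideals}\label{statement}
Generation is always meant algebraically, and ideals are two-sided unless stated otherwise.
We write $\widehat A$ for the completion of $A$, $\sigma(x)$ for the spectrum, $l(x)$ and $r(x)$ for the left and right supports, and $s(x)$ for the support of a self-adjoint $x$.
For a subspace $E$, the span of all products of $n$ elements of $E$ is denoted by $E^n$.
A unital R$^*$-algebra is represented so that its unit is $\operatorname{id}_H$.

We use the following facts from \cite{M} freely.
An R$^*$-algebra is closed under functional calculus of normal elements, polar decomposition and Moore--Penrose inverses $x\mapsto x^\dagger$ (Proposition 2.6).
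Its ideals are self-adjoint and relatively closed (Proposition 2.9), and its C$^*$-norm is unique (Proposition 2.11).
Its $^*$-subalgebras, quotients, unitization, matrix algebras and tensor products with ultramatricial algebras are R$^*$-algebras (Sections 2 and 3).
If it is infinite-dimensional, it has infinitely many mutually orthogonal nonzero projections (Proposition 5.9).

Consider the following properties of an R$^*$-algebra $A$.
\begin{itemize}
\item[(F1)] Every ideal of finite codimension in $A$, including $A$ itself, has a unit.
\item[(F2)] If $I,J$ are finitely generated ideals with $I+J=A$, then $I\cap J$ is a finitely generated ideal.
\item[(S)] For every projection $p\in A$, every finite subset of $pAp$ is contained in $\A^*(x)$ for some $x\in pAp$.
\end{itemize}
The zero ideal is regarded as having a unit.
The unit of an ideal is a central projection of $A$.

\begin{theorem}\label{main}
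Let $A$ be an R$^*$-algebra of countable dimension that is ultramatricial or, more generally, satisfies \textup{(S)}.
The following are equivalent.
\begin{enumerate}
\item There is $x\in\widehat A$ such that $\A^*(x)$ is an R$^*$-algebra containing $A$.
\item $\widehat A$ has a dense finitely generated R$^*$-subalgebra.
\item $A$ satisfies \textup{(F1)} and \textup{(F2)}.
\end{enumerate}
If these conditions hold and $A$ is ultramatricial, then the elements $x$ as in \textup{(1)} are dense in $\widehat A$.
\end{theorem}

Ultramatricial algebras satisfy (S) because finite-dimensional C$^*$-algebras are singly generated.
Here is a second class, based on a standard matrix trick (cf.\ \cite{OZ}).
Let $\M_{2^\infty}$ denote the algebraic tensor product $\bigotimes_{n\geq1}\M_2$.

\begin{example}\label{uhf}
For every R$^*$-algebra $R$, the algebra $A=R\otimes\M_{2^\infty}$ satisfies (S).
Indeed, given $p$ and a finite subset of $pAp$, we may write $pAp=R_0\otimes\M_{2^\infty}$ with $R_0$ unital and the finite set contained in $R_0\otimes1$.
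The set lies in the span of self-adjoint elements $h_1\otimes1,\ldots,h_n\otimes1$, where $n$ is a power of $2$.
These belong to $\A^*(x)$ for
\[
x=\sum_a a\,(1\otimes e_{aa})+i\Big(\sum_a h_a\otimes e_{aa}+\sum_{a\neq b}1\otimes e_{ab}\Big)\in R_0\otimes\M_n.
\]
\end{example}

The implication $(1)\Rightarrow(2)$ is trivial, and the next two results give $(2)\Rightarrow(3)$.
The rest of the theorem is proved in Section \ref{generator}.

\begin{lemma}\label{ideals}
For an R$^*$-algebra $A$, the map $I\mapsto\overline I$ is an order isomorphism from the ideals of $A$ onto the closed ideals of $\widehat A$.
The ideal $I$ has finite codimension, or has a unit, if and only if $\overline I$ does.
It is finitely generated if and only if $\overline I$ is generated, as a closed ideal, by a projection.
In particular, \textup{(F1)} and \textup{(F2)} depend only on $\widehat A$.
\end{lemma}
\begin{proof}
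We have $\overline I\cap A=I$.
Let $J\subset\widehat A$ be a closed ideal and put $I=J\cap A$.
The C$^*$-norms induced on $A/I$ by $\widehat A/\overline I$ and $\widehat A/J$ agree, so $J=\overline I$.
This proves the first assertion.
The assertion on codimension holds because $A/I$ is dense in $\widehat A/\overline I$.

A unit of $I$ is a unit of $\overline I$.
If $\overline I$ has a unit $z$, take a self-adjoint $a\in I$ with $\|a-z\|<1$; then $z=s(a)\in I$.
If $a_1,\ldots,a_n$ generate $I$, so does the projection $s(\sum a_i^*a_i)$.
Conversely, a projection in $\overline I$ is at distance less than $1$ from some $a\in I$, and hence lies in the closed ideal generated by $a$.
If this projection generates $\overline I$, then $a$ generates $I$.
\end{proof}

\begin{proposition}\label{necessary}
Every finitely generated R$^*$-algebra satisfies \textup{(F1)} and \textup{(F2)}.
\end{proposition}
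\begin{proof}
Let $x_1,\ldots,x_n$ be self-adjoint generators of $A$.
Then $s(\sum x_i^2)$ is a unit of $A$.

(F1) Let $I$ have finite codimension, and choose a finite-dimensional subspace $U\ni1$ with $U+I=A$.
Let $a_1,\ldots,a_k$ span $I\cap(U+\sum_i x_iU)$, and put $L=\sum_jAa_j$.
Then $x_iU\subset U+L$, so $U+L$ is a left ideal containing $1$.
Hence $I=(I\cap U)+L=L$.
Thus $z=s(\sum a_j^*a_j)\in I$ is a right unit of $I$, and it is a unit because $I=I^*$.

(F2) Write $1=a+b$ with $a\in I$ and $b\in J$.
Let $N$ be the ideal generated by the commutators $[a,x_i]=-[b,x_i]$ and the elements $ub$ and $av$, where $u$ and $v$ run over finite generating sets of $I$ and $J$, respectively.
Then $N\subset I\cap J$.
Modulo $N$ the elements $a,b$ are central, so $Ib+aJ\subset N$.
Every $t\in I\cap J$ satisfies $t=tb+at-[a,t]\in N$.
\end{proof}

Every separable AF C$^*$-algebra is the completion of an ultramatricial algebra of countable dimension.
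So Theorem \ref{main} and Lemma \ref{ideals} give the following.

\begin{corollary}\label{af}
For an AF C$^*$-algebra $B$, the following are equivalent.
\begin{enumerate}
\item $B$ is the completion of a finitely generated R$^*$-algebra.
\item The set of $x\in B$ such that $\A^*(x)$ is a dense R$^*$-subalgebra of $B$ is dense in $B$.
\item $B$ is separable; every closed ideal of finite codimension has a unit; and if two closed ideals with sum $B$ are each generated by a projection, then so is their intersection.
\end{enumerate}
\end{corollary}

Neither of the two obstructions can be omitted.

\begin{nonexample}
Let $\M_\infty$ be the algebra of infinite matrices with finitely many nonzero entries.
Its unitization satisfies (F2) but not (F1).

Next let $A$ consist of the sequences $(t_n)\in\prod_n\M_2(\M_{2^n})$ for which there are $u,v\in\M_{2^\infty}$ with $t_n=\operatorname{diag}(u,v)$ for all large $n$.
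This is an ultramatricial algebra of countable dimension.
Its quotient by $N=\bigoplus_n\M_2(\M_{2^n})$ is $\M_{2^\infty}\oplus\M_{2^\infty}$.
An ideal of finite codimension therefore meets $1+N$, and it follows that it has a unit.
So (F1) holds.
The constant sequences $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$ generate ideals with sum $A$ and intersection $N$, so (F2) fails.
\end{nonexample}

\section{Corners of R$^*$-algebras}\label{corners}
In this section $A$ is an R$^*$-algebra with (F1).
We call a finite family of mutually orthogonal projections \emph{almost full} if the ideal it generates has finite codimension.
If $A$ is finite-dimensional, the family may be empty or zero.

The first lemma finds an almost full family of corners on which a given finite-dimensional subspace compresses to scalars.
It is an exact analogue of Popa's local quantization principle \cite{Po}.

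\begin{lemma}\label{quant}
Let $(p_j)$ be almost full, let $W\subset A$ be a finite-dimensional subspace, and let $d\geq1$.
There are finitely many systems of matrix units $(e^\nu_{ab})_{0\leq a,b<d}$ in $A$, with mutually orthogonal units $q_\nu=\sum_ae^\nu_{aa}$, such that
\begin{enumerate}
\item each $q_\nu$ lies under some $p_j$;
\item $q_\nu Wq_\nu\subset\C q_\nu$, and $q_\nu Wq_\mu=0$ for $\nu\neq\mu$;
\item the family $(e^\nu_{00})_\nu$ is almost full.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $W$ contains $1$ and has a self-adjoint basis $w_1,\ldots,w_n$.
Split each $p_j$ into the spectral projections of $p_jw_1p_j$, then split each resulting projection $p'$ into those of $p'w_2p'$, and so on.
This refines $(p_j)$ to an almost full family $(p'_i)$ with $p'_iWp'_i=\C p'_i$.

Let $I$ be the ideal generated by all finite-dimensional ideals and all systems of $d\times d$ matrix units that lie in one of the corners $p'_iAp'_i$.
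We claim that $I=A$.
Otherwise $I$ lies in a maximal ideal $N$.
The quotient $A/N$ is infinite-dimensional, since otherwise (F1) would give a finite-dimensional ideal complementary to $N$.
Hence some $p'=p'_i$ is not in $N$.
Write $1=\sum a_kp'b_k$ modulo $N$.
Then $A=\sum_{k,k'}a_k(p'Ap')b_{k'}+N$, so the image of $p'Ap'$ in $A/N$ is infinite-dimensional.
It therefore contains a self-adjoint element with at least $d$ nonzero eigenvalues.
A self-adjoint lift to $p'Ap'$ has mutually orthogonal spectral projections $g_1,\ldots,g_d\leq p'$ outside $N$.
Since $N$ is prime, there is a product $t=g_1c_2g_2\cdots c_dg_d\notin N$.
For each $a$ we can write $t=ug_av$, whence $r(t)\leq r(g_av)\sim l(g_av)\leq g_a$.
This gives $d$ mutually orthogonal subprojections of $p'$, all equivalent to $r(t)\notin N$, and contradicts $I\subset N$.

Since $1\in I$, finitely many of these systems $(e^\nu_{ab})$ already generate an ideal of finite codimension.
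We shrink them one after another.
Suppose that those with index less than $\nu$ have been treated, and put
\[
g=s\Big(\sum_{a,i}\sum_{\mu<\nu}e^\nu_{0a}w_iq_\mu w_ie^\nu_{a0}\Big)\leq e^\nu_{00}.
\]
Replace $e^\nu_{ab}$ by $e^\nu_{a0}(e^\nu_{00}-g)e^\nu_{0b}$, and discard the system if it becomes zero.
Now $q_\nu Wq_\mu=0$ for $\mu<\nu$, and in particular $q_\nu q_\mu=0$.
The ideal generated by all the systems is unchanged, because $g$ lies in the ideal generated by the earlier ones.
\end{proof}

The second lemma is where (F2) enters.

\begin{lemma}\label{connect}
Suppose that $A$ also satisfies \textup{(F2)}, and let $(p_j)$ be almost full.
There is a finite set $G$ with $A=\A^*(G\cup\bigcup_jp_jAp_j)$.
\end{lemma}
\begin{proof}
Let $z$ be the unit of the ideal generated by the $p_j$.
As $(1-z)A$ is finite-dimensional, we may add $1-z$ to the family.
Thus we assume that $1=\sum_ka_kp_{j(k)}b_k$ for some $a_k,b_k\in A$.

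For a set $S$ of indices, let $I_S$ be the ideal generated by $\{p_i\mid i\in S\}$.
By regularity, $I_S\cap I_{S^c}=I_SI_{S^c}$.
By (F2), this ideal is generated by a finite subset $G_S$ of $\bigcup_{i\in S,\,j\notin S}p_iAp_j$.
Let $G$ consist of the $a_k$, the $b_k$ and the elements of all the $G_S$, and put $B=\A^*(G\cup\bigcup_jp_jAp_j)$.
It suffices to prove that $p_iAp_j\subset B$ for all $i,j$.

Let $J_{ij}$ be the ideal of $A$ generated by $p_iBp_j$.
Since $B$ contains the corners $p_jAp_j$, we have
\[
p_i\in J_{ii},\qquad J_{ij}=J_{ji},\qquad J_{ij}J_{jk}\subset J_{ik},\qquad p_iJ_{ij}p_j\subset B.
\]
For a prime ideal $N$, the condition $J_{ij}\not\subset N$ therefore defines an equivalence relation on $\{i\mid p_i\notin N\}$.
If $S$ is an equivalence class, then $G_S\subset N$.
So $I_SI_{S^c}\subset N$, and hence $I_{S^c}\subset N$.
Thus there is only one class.
Consequently every prime ideal containing $J_{ij}$ contains $p_i$ or $p_j$, and so contains $p_iAp_j$.
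Every ideal of a regular ring is an intersection of prime ideals.
Hence $p_iAp_j\subset p_iJ_{ij}p_j\subset B$.
\end{proof}

\section{Families of operators with constant spectrum}\label{families}
We construct operators that depend on five arbitrary unitaries.
The unitaries can be recovered by algebraic operations, but they do not affect the spectrum of any linear pencil of a prescribed size.
The reason is that they can be conjugated away in a Schur complement, much as a magnetic flux is gauged away for a confined particle (compare the Aharonov--Bohm cages of \cite{VMD}).

\begin{lemma}\label{schur}
Let $h(y)=a+b\,m(y)\,c$, where $a,b,c,m(y)$ are matrices over $B(H)$ and $m$ is norm continuous on a connected space.
Suppose that $a$ and some $h(y_0)$ have finite spectrum.
Suppose also that, for each $\lambda\notin\sigma(a)$, the invertibility of
\[
1+m(y)\,c(a-\lambda)^{-1}b
\]
does not depend on $y$.
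Then $\sigma(h(y))$ does not depend on $y$.
\end{lemma}
\begin{proof}
Recall that $1+uv$ is invertible if and only if $1+vu$ is.
So the displayed operator is invertible if and only if $h(y)-\lambda$ is.
Hence every $\sigma(h(y))$ lies in the finite set $\sigma(a)\cup\sigma(h(y_0))$.
The Riesz idempotent of $h(y)$ at a point of this set is continuous in $y$, so it vanishes for all $y$ or for none.
\end{proof}

\begin{lemma}\label{clifford}
For every $n\geq1$ there are $d\geq11$, a commutative unital $^*$-subalgebra $\cT\subset\M_d$, a projection $P\in\M_d$ and matrix units $(e_{ab})_{0\leq a,b<d}$ of $\M_d$ with the following properties.
\begin{enumerate}
\item $\cT$ and $P$ generate $\M_d$.
\item For any $t_1,\ldots,t_n\in\cT$ there are mutually orthogonal projections $\pi_0,\ldots,\pi_{10}$ that commute with all $Pt_iP$ and satisfy $e_{aa}\leq\pi_a\leq P$.
\end{enumerate}
\end{lemma}
\begin{proof}
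Put $\ell=11(n+1)$, and let $\gamma_1,\ldots,\gamma_{2\ell}$ be the Jordan--Wigner matrices on $(\C^2)^{\otimes\ell}$.
They are anticommuting self-adjoint unitaries that generate $\M_{2^\ell}$.
Index the standard basis by $\{0,1\}^\ell$.
Each $\gamma_i$ sends a basis vector to a multiple of one whose index differs in exactly one place.
Choose basis vectors $\xi_0,\ldots,\xi_{10}$ whose indices are the indicator functions of disjoint sets of size $n+1$.

Let $\eta\in\C^{2\ell}$ be the unit vector with equal positive coordinates.
In $\M_d=\M_{2\ell}\otimes\M_{2^\ell}$, consider the block diagonal algebra and the projection
\[
\cT=\bigoplus_{i=1}^{2\ell}\spn\{1,\gamma_i\},\qquad P=\eta\eta^*\otimes1.
\]
The algebra they generate contains $\M_{2\ell}\otimes1$, and hence every $1\otimes\gamma_i$.
This proves (1).
Take matrix units for an orthonormal basis that begins with $\eta\otimes\xi_0,\ldots,\eta\otimes\xi_{10}$.

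We have $Pt_iP=\eta\eta^*\otimes v_i$ with $v_i\in\spn\{1,\gamma_1,\ldots,\gamma_{2\ell}\}$.
So the $v_i$ lie in a unital $^*$-algebra $D$ generated by $2n$ real linear combinations of the $\gamma_j$.
These generators have scalar anticommutators, so $D$ is spanned by products of at most $2n$ of them.
The indices of $\xi_a$ and $\xi_b$ differ in $2n+2$ places when $a\neq b$, and thus $D\xi_a\perp\xi_b$.
The spaces $D\xi_a$ are therefore mutually orthogonal and reduce $D$.
Let $\pi_a$ be the projection onto $\eta\otimes D\xi_a$.
\end{proof}

For the rest of this section, $A$ is an R$^*$-algebra with (F1), (F2) and (S).
A \emph{stage} is a pair $(E,\bp)$, where $\bp=(p_j)$ is almost full, $E\subset A$ is a finite-dimensional self-adjoint subspace containing $1$ and all $p_j$, and
\[
A=\A^*\Big(E\cup\bigcup_jp_jAp_j\Big).
\]
Put $p=\sum_jp_j$.
Let $\cU(\bp)$ be the set of $5$-tuples $y=(y_1,\ldots,y_5)$ of unitaries of $\bigoplus_jp_j\widehat Ap_j$, with the maximum metric and the base point $\one=(p,\ldots,p)$.
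This space is complete.
It is also connected: by polar decomposition, each of these unitaries is a limit of unitaries of $\bigoplus_jp_jAp_j$, and those have finite spectrum.
Let $\cL(E,\bp)$ be the linear span of the maps $\cU(\bp)\to\widehat A$ given by
\[
y\mapsto a,\qquad y\mapsto ay_ib,\qquad y\mapsto ay_i^*b\qquad(a,b\in E).
\]

Given matrix units $(e_{ab})$ of size at least $11$ and unitaries $y_1,\ldots,y_5$ of $e_{00}\widehat Ae_{00}$, define
\begin{equation}\label{pi}
\Pi(y)=\frac12\sum_{i=1}^5(e_{2i-1,0}+e_{2i,0}y_i)(e_{2i-1,0}+e_{2i,0}y_i)^*.
\end{equation}
This is a projection, and it is affine in the $y_i$ and $y_i^*$.
Moreover,
\begin{equation}\label{recover}
y_i=2e_{0,2i}\Pi(y)e_{2i-1,0},\qquad \|\Pi(y)-\Pi(y')\|=\tfrac12\max_i\|y_i-y'_i\|.
\end{equation}

\begin{proposition}\label{step}
Let $(E,\bp)$ be a stage, $t\in A$ and $k\geq1$.
There are a stage $(E',\bp')$ with $t\in E'$, matrix units $(e_{ab})$ in $E'$ of size at least $11$ such that $e_{00}$ is the sum of $\bp'$, and $u_1,\ldots,u_4\in A$ with the following properties.
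For each $\zeta\in\C$ with $|\zeta|=1$, the formula
\[
\Phi_\zeta(y)=\big(u_1,u_2,u_3,u_4,\ p+(\zeta-1)\Pi(y)\big)
\]
defines a map $\cU(\bp')\to\cU(\bp)$, and
\begin{enumerate}
\item $E'\subset\A^*(E\cup\{u_1,\ldots,u_4\})$;
\item $X\circ\Phi_\zeta\in\cL(E',\bp')$ for every $X\in\cL(E,\bp)$;
\item for every $X\in\M_k(\cL(E,\bp))$, the spectrum of $X(\Phi_\zeta(y))$ does not depend on $y\in\cU(\bp')$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1. A finite-dimensional space containing the resolvents.}
Put $K=10k\dim E$.
Every $X\in\M_k(\cL(E,\bp))$ can be written as
\begin{equation}\label{affine}
X(v)=X(\one)+b\,\Delta(v)\,c\qquad(v\in\cU(\bp)),
\end{equation}
where $b,c$ have entries in $E$, and $\Delta(v)$ is a diagonal $K\times K$ matrix with entries among the $v_i-p$ and $v_i^*-p$.

The matrix $X(\one)$ lies in the finite-dimensional subspace $V=\M_k(E^3)$ of the R$^*$-algebra $\M_k(A)$.
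The elements of $V$ are algebraic of bounded degree (cf.\ \cite{Am}).
Indeed, $V$ is the union of the algebraic sets $\{a\in V\mid 1,a,\ldots,a^n\text{ are linearly dependent}\}$.
By the Baire category theorem one of them has an interior point, and so equals $V$.
It follows that there is $N\geq1$ such that, for all $X$ and all $\lambda\notin\sigma(X(\one))$, the entries of $c(X(\one)-\lambda)^{-1}b$ lie in $E^N$.

Let $W$ be the span of the spaces $aE^Na'$ with $a,a'\in\{1\}\cup\{p_j\}_j$.
Then $W$ is finite-dimensional, $1\in W=W^*\subset\A^*(E)$, and $p_jW\subset W$.

\emph{Step 2. The new corners.}
Take $d$ from Lemma \ref{clifford} with $n=2K^2$, and apply Lemma \ref{quant} to $\bp$, $W^2$ and $d$.
Put
\[
\bp'=(e^\nu_{00})_\nu,\quad e_{ab}=\sum_\nu e^\nu_{ab},\quad f=e_{00},\quad q=\sum_\nu q_\nu,\quad Z=\spn\{q_\nu\}_\nu.
\]
Each algebra $\spn\{e^\nu_{ab}\}_{a,b}\cong\M_d$ contains copies $\cT_\nu$ and $P_\nu$ of the objects in Lemma \ref{clifford}.
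From now on write $\cS=\bigoplus_\nu\cT_\nu$ and $P=\sum_\nu P_\nu$.
Choose a unitary $u$ of the commutative algebra $\cS$ such that $u-q$ generates $\cS$, and set
\[
u_1=p-q+u,\qquad u_2=p-2P.
\]
The algebra $A_1=\A^*(E\cup\{u_1,u_2\})$ contains $W$ and all $e^\nu_{ab}$.
For $y\in\cU(\bp')$, the projection $\Pi(y)$ lies under $P$ and belongs to $\bigoplus_\nu q_\nu\widehat Aq_\nu\subset\bigoplus_jp_j\widehat Ap_j$.

Let $(w_i)$ be a basis of $W$, and put
\[
h=\sum_iw_i(q-f)w_i^*,\qquad g=1-s(h)\in A_1.
\]
The range of $1-g$ is spanned by $W(q-f)H$, so $g$ commutes with every $p_j$.
Since $qWq\subset Z$, we have $fW(q-f)=0$.
Together with $1\in W$, this gives
\begin{equation}\label{g}
gW(q-f)=0,\qquad gq=f.
\end{equation}

\emph{Step 3. Generation.}
We claim that $p_j$ lies in the ideal $J$ of $A_1$ generated by $gp_j$.
Fix $w\in W$ and $\nu$, and put $v=p_jwe^\nu_{00}$.
Since $qW^2q\subset Z$, we have $(q-f)Wv=0$, and so $v=gp_jv\in J$.
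Also $q_\nu w^*p_jwq_\nu=\alpha q_\nu$ for a scalar $\alpha$, and $v^*v=\alpha e^\nu_{00}$.
If $\alpha\neq0$ then $q_\nu\in J$, and if $\alpha=0$ then $p_jwq_\nu=0$.
In both cases $p_jwq_\nu\in J$.
Hence $p_j(1-g)=p_jhh^\dagger\in J$, which proves the claim.

By the claim and the definition of a stage, $A$ is generated by $A_1$ and the corners $gp_jAgp_j$.
Let $G$ be the finite set given by Lemma \ref{connect} for $\bp'$.
By (S), there are contractions $x_j\in gp_jAgp_j$ such that $G\cup\{t\}\subset\A^*(A_1\cup\{x_j\}_j)$.
Put $x=\sum_jx_j$ and
\[
u_3=p\exp(i\re x),\qquad u_4=p\exp(i\im x).
\]
Then $u_3-p$ and $u_4-p$ lie in $gAg$, and $\Phi_\zeta$ takes values in $\cU(\bp)$.
Functional calculus recovers $x$ from $u_3$ and $u_4$, and $x_j=p_jx$.
Let $F$ be the span of $E$, $G$, $t$, the $u_i$, the $e^\nu_{ab}$ and their adjoints, and set $E'=F^3$.
Then $(E',\bp')$ is a stage, and (1) and (2) hold.

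\emph{Step 4. Reduction of \textup{(3)} to a Schur complement.}
Write $\Delta_y=\Delta(\Phi_\zeta(y))$.
The matrices $X(\one)$ and $X(\Phi_\zeta(\one))$ have entries in $A$, so they have finite spectrum.
By \eqref{affine} and Lemma \ref{schur}, it suffices to show that for each $T\in\M_K(W)$ the invertibility of $1+\Delta_yT$ does not depend on $y$.

Below, an operator on $H$ acts on matrices entrywise.
By \eqref{g}, the operators
\[
\rho=g+(q-f),\qquad Q=g+(P-f)
\]
are projections with $Q\leq\rho$ and $Qq=P$, and $Q$ commutes with $Z$.
We have $\Delta_y=\Delta'+\Delta''_y$, where $\Delta'\in\M_K(\cS)$ collects the entries that come from $u_1$, and $\Delta''_y=Q\Delta''_yQ$ collects the others.
In particular $\Delta_y=\rho\Delta_y\rho$, so we may replace $T$ by $\rho T\rho$.
For $w\in W$, \eqref{g} gives
\[
\rho w\rho=qwq+(gwg-fwf)\in Z+gAg.
\]
Thus $\rho T\rho=T'+T''$ with $T'\in\M_K(Z)$ and $T''\in\M_K(gAg)$, and
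\[
\Delta_y\rho T\rho=\Delta'T'+\begin{pmatrix}Q&\Delta'Q\end{pmatrix}m(y)\,Q,
\qquad m(y)=\begin{pmatrix}\Delta''_y(T'+T'')\\ T''\end{pmatrix}.
\]
Both $\Delta'T'$ and $\Delta_{\one}\rho T\rho$ lie in $\M_K(A)$, so we can apply Lemma \ref{schur} again.
It remains to show, for each $\mu\notin\sigma(\Delta'T')$, that the invertibility of $1+m(y)R$ does not depend on $y$, where
\[
R=Q(\Delta'T'-\mu)^{-1}\begin{pmatrix}Q&\Delta'Q\end{pmatrix}.
\]

\emph{Step 5. Conjugating $y$ away.}
Since $\Delta'T'\in\M_K(\cS)$, each of the $2K^2$ entries of $R$ lies in $\C Q+P\cS P$.
Apply Lemma \ref{clifford} (2) for each $\nu$, and add the resulting projections over $\nu$.
We obtain mutually orthogonal projections $\pi_0,\ldots,\pi_{10}$ in the span of the $e^\nu_{ab}$ that commute with the entries of $R$ and satisfy $e_{aa}\leq\pi_a\leq P$.

For $y\in\cU(\bp')$, the element $\widetilde y_i=\sum_ae_{a0}y_ie_{0a}$ is a unitary of $q\widehat Aq$ that commutes with every $e^\nu_{ab}$.
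Hence
\[
U=1+\sum_{i=1}^5\pi_{2i}(\widetilde y_i-1)
\]
is a unitary that commutes with $Z$ and $P$.
It commutes with $gAg$ and $Q$ because $\pi_{2i}g=\pi_{2i}f=0$.
It therefore commutes with the entries of $R$ as well.
Moreover, $Ue_{2i-1,0}=e_{2i-1,0}$ and $Ue_{2i,0}=e_{2i,0}y_i$, so $U\Pi(\one)U^*=\Pi(y)$.
We conclude that $U(1+m(\one)R)U^*=1+m(y)R$, which proves (3).
\end{proof}

\section{Single generators and embeddings}\label{generator}
The induction starts by packing a stage and five unitaries into one operator.

\begin{lemma}\label{start}
Let $A$ satisfy \textup{(F1)}, \textup{(F2)} and \textup{(S)}.
There are a stage $(E,\bp)$ and $X\in\cL(E,\bp)$ such that every element of $E$, and every $y_i$, is a polynomial in $X(y)$ and $X(y)^*$ that has no constant term and does not depend on $y$.
If $A$ is ultramatricial, $X$ can be chosen with range in any prescribed nonempty open set $O\subset\widehat A$.
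\end{lemma}
\begin{proof}
Apply Lemma \ref{quant} to the family $(1)$ with $W=\C1$ and $d=11$, and add up the systems.
This gives matrix units $(e_{ab})_{0\leq a,b\leq10}$ such that the one-member family $\bp=(e_{00})$ is almost full.
Take $G$ from Lemma \ref{connect}, and put $g=1-\sum_{a\geq1}e_{aa}$.
The algebra $A$ is generated by $gAg$ and the $e_{ab}$.
By (S), there is a contraction $x\in gAg$ with $G\subset\A^*(\{x\}\cup\{e_{ab}\})$.
Define $X(y)=h+ik(y)$ by
\[
h=\re x+2g+\sum_{a\geq1}(a+3)e_{aa},\qquad
k(y)=\im x+\sum_{a\geq1}(e_{a0}+e_{0a})+\Pi(y).
\]
The elements $g$, $\re x$ and $e_{aa}$ $(a\geq1)$ are polynomials in $h$ with no constant term.
Furthermore, $gk(y)g=\im x$ and $e_{aa}k(y)g=e_{a0}$ for $a\geq1$.
We then recover $\Pi(y)$ by subtraction, and $y_i$ by \eqref{recover}.
Let $E$ be the span of $1$, $x$, $G$, the $e_{ab}$ and their adjoints.

Now let $A$ be ultramatricial, and let $z$ be the unit of the ideal generated by $e_{00}$.
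Choose a finite-dimensional unital $^*$-subalgebra $E\subset A$ that meets $O$, contains $(1-z)A$ and the $e_{ab}$, and satisfies $z\in\spn Ee_{00}E$.
Every simple summand of $zE$ has size at least $11$.
After a small perturbation we find self-adjoint $h,k\in E$ with $h+ik\in O$, and matrix units $(g^\nu_{ab})$ for the simple summands of $E$, such that $h$ is diagonal with distinct nonzero entries and $g^\nu_{aa}kg^\nu_{00}\neq0$ for all $\nu,a$.

Redefine $e_{ab}$, for $0\leq a,b\leq10$, as the sum of the $g^\nu_{ab}$ over the summands of $zE$.
Then $(E,(e_{00}))$ is a stage.
For small $\varepsilon>0$, the map $X(y)=h+i(k+\varepsilon\Pi(y))$ has range in $O$.
From $h$ we recover all $g^\nu_{aa}$.
Since $\Pi(y)g^\nu_{00}=0$, we next recover all $g^\nu_{a0}$, hence all of $E$, and finally $\Pi(y)$ and the $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove $(3)\Rightarrow(1)$ and the density assertion.
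Take $(E_0,\bp_0)$ and $X_0$ from Lemma \ref{start}, and let $t_1,t_2,\ldots$ span $A$.
For each $m\geq1$, apply Proposition \ref{step} to $(E_{m-1},\bp_{m-1})$ with $t=t_m$ and $k=m$, and call the new stage $(E_m,\bp_m)$.

Only now do we choose the parameters.
Let $\zeta=(\zeta_m)_{m\geq1}$ be any sequence in
\[
\Omega=\{\omega\in\C\mid |\omega|=1,\ 0<|\omega-1|\leq1\},
\]
and let $\Phi_m\colon\cU(\bp_m)\to\cU(\bp_{m-1})$ be the $m$th map with parameter $\zeta_m$.
By \eqref{recover}, each $\Phi_m$ is $\frac12$-Lipschitz.
So the limits
\[
y^{(m)}=\lim_{n\to\infty}\Phi_{m+1}\circ\cdots\circ\Phi_n(\one)\in\cU(\bp_m)
\]
exist and satisfy $y^{(m-1)}=\Phi_m(y^{(m)})$.
Put $X_m=X_0\circ\Phi_1\circ\cdots\circ\Phi_m\in\cL(E_m,\bp_m)$, and define
\[
x=X_0(y^{(0)})=X_m(y^{(m)})\in\widehat A,\qquad x_m=X_m(\one)\in A.
\]

The algebra $\A^*(x)$ contains $E_0$ and the entries of $y^{(0)}$.
Suppose that it contains $E_{m-1}$ and the entries of $y^{(m-1)}$.
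Then it contains $E_m$ by Proposition \ref{step} (1), and the entries of $y^{(m)}$ by \eqref{recover}, since $\zeta_m\neq1$.
Therefore $A\subset\A^*(x)$.

Let $F$ be a polynomial in two noncommuting variables.
We use the standard linearization trick: $a+bc$ is invertible if and only if $\left(\begin{smallmatrix}a&b\\-c&1\end{smallmatrix}\right)$ is.
Applying it repeatedly, we find $k$ and $\alpha_0(\lambda),\alpha_1,\alpha_2\in\M_k$ such that, for every operator $v$ and every $\lambda\in\C$, the operator $F(v,v^*)-\lambda$ is invertible if and only if
\[
\alpha_0(\lambda)\otimes1+\alpha_1\otimes v+\alpha_2\otimes v^*
\]
is invertible.
Let $m\geq k$.
Substituting $v=X_{m-1}$ and adding an identity block gives an element of $\M_m(\cL(E_{m-1},\bp_{m-1}))$.
Proposition \ref{step} (3), applied at the points $y^{(m)}$ and $\one$, now yields
\begin{equation}\label{spectrum}
\sigma(F(x,x^*))=\sigma(F(x_m,x_m^*))\quad\text{for all sufficiently large }m.
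\end{equation}
The right-hand side is finite, so $\A^*(x)$ is an R$^*$-algebra.
If $A$ is ultramatricial, Lemma \ref{start} lets us place $x$ in any nonempty open set.
\end{proof}

A finitely generated algebra has countable dimension.
This turns out to be the only restriction on its R$^*$-subalgebras.

\begin{theorem}\label{embed}
Every R$^*$-algebra $R$ of countable dimension is $^*$-isomorphic to a $^*$-subalgebra of a singly generated R$^*$-algebra, and also to a $^*$-subalgebra of an R$^*$-algebra generated by three projections.
If $R$ is simple and unital, both algebras can be chosen simple and both embeddings unital.
\end{theorem}
\begin{proof}
We may assume that $R$ is unital.
If $R$ is simple, put $R_1=R$.
Otherwise let $R_1$ be the unitization of $\M_\infty(R)$.
In the latter case, an ideal that contains $1-t$ with $t\in\M_n(R)$ contains $e_{n+1,n+1}$, hence $\M_\infty(R)$, and hence $1$.
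So in both cases $R_1$ has a largest proper ideal.

The ideals of $A=R_1\otimes\M_{2^\infty}$ are the $I\otimes\M_{2^\infty}$ with $I$ an ideal of $R_1$.
Thus $A$ has a largest proper ideal, and this ideal has infinite codimension.
So (F1) and (F2) hold trivially, while (S) holds by Example \ref{uhf}.
Theorem \ref{main} gives an R$^*$-algebra $\A^*(x)$ with $A\subset\A^*(x)\subset\widehat A$.
If $R$ is simple, so is $\A^*(x)$, by Lemma \ref{ideals}.

Finally, $\M_2(\A^*(x))$ is generated by the three projections
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\begin{pmatrix}1\\x\end{pmatrix}(1+x^*x)^{-1}\begin{pmatrix}1&x^*\end{pmatrix}.
\]
Indeed, the first two generate $\M_2$.
The entries of the third generate an R$^*$-algebra that contains $(1+x^*x)^{-1}$ and $x(1+x^*x)^{-1}$, and hence $x$.
\end{proof}

\section{Lattices of projections}\label{lattices}
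The lattice of projections of an R$^*$-algebra is isomorphic to its lattice of principal right ideals \cite[Section 4]{M}.
It is therefore an invariant of the underlying ring.
We vary the parameters $\zeta_m$ so as to change the complex algebra while keeping the ring.

\begin{theorem}\label{lattice}
Let $A$ be an infinite-dimensional algebra that satisfies the hypotheses and the equivalent conditions of Theorem \ref{main}.
There are continuum many singly generated R$^*$-algebras between $A$ and $\widehat A$ that are all isomorphic as rings, while no two are isomorphic or antiisomorphic as complex algebras.
In particular, their lattices of projections are all isomorphic.
\end{theorem}
\begin{proof}
Fix the stages in the proof of Theorem \ref{main}.
Write $x_\zeta$ and $x_{\zeta,m}$ for the elements obtained there from a sequence $\zeta$ in $\Omega$, and put $A_\zeta=\A^*(x_\zeta)$.
Fix also a linear basis of $A$ that contains $1$.

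The construction, and the recovery of the $y^{(m)}$ from $x_\zeta$, use only countably many elements of $A$ and countably many polynomial formulas.
None of these depends on $\zeta$, apart from the explicit factors $\zeta_m-1$, $\zeta_m^{-1}-1$ and $(\zeta_m-1)^{-1}$.
Hence there is a countable field $k_0\subset\C$, independent of $\zeta$, with the following properties.
\begin{enumerate}
\item[(a)] The structure constants of $A$ lie in $k_0$.
\item[(b)] The coordinates of $x_{\zeta,m}$ and $x_{\zeta,m}^*$ are fixed Laurent polynomials in $\zeta_1,\ldots,\zeta_m$ over $k_0$.
\item[(c)] The entries of $y^{(m)}$ are polynomials in $x_\zeta,x_\zeta^*$ over $k_0(\zeta_1,\ldots,\zeta_m)$.
\end{enumerate}
The set $\Omega$ has a subset of cardinality continuum that is algebraically independent over $k_0$.
Split it into continuum many disjoint sequences of distinct terms, and let $\zeta,\zeta'$ be two of them.

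Choose a field automorphism $\tau$ of $\C$ over $k_0$ with $\tau(\zeta_m)=\zeta'_m$ for all $m$.
By (a), applying $\tau$ to coordinates defines a ring automorphism of $A$.
By (b), it sends $x_{\zeta,m},x_{\zeta,m}^*$ to $x_{\zeta',m},x_{\zeta',m}^*$.
Applying \eqref{spectrum} to $F^*F$ shows that $F(x_\zeta,x_\zeta^*)=0$ if and only if $F(x_{\zeta,m},x_{\zeta,m}^*)=0$ for all large $m$.
Write $F^\tau$ for the result of applying $\tau$ to the coefficients of $F$.
It follows that
\[
F(x_\zeta,x_\zeta^*)\mapsto F^\tau(x_{\zeta'},x_{\zeta'}^*)
\]
is a well-defined ring isomorphism from $A_\zeta$ onto $A_{\zeta'}$.

Suppose that $\phi\colon A_{\zeta'}\to A_\zeta$ is a complex-linear isomorphism or antiisomorphism.
Write $\phi(x_{\zeta'})$ and $\phi(x_{\zeta'}^*)$ as polynomials in $x_\zeta,x_\zeta^*$.
Let $k_1$ be the algebraic closure of the field generated by their finitely many coefficients over $k_0(\zeta_1,\zeta_2,\ldots)$.
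By (a), an element of $A$ with coordinates in $k_1$ has its minimal polynomial over $k_1$, so its spectrum lies in $k_1$.
By (b) and \eqref{spectrum}, every polynomial in $x_\zeta,x_\zeta^*$ over $k_1$ has spectrum in $k_1$.
Since $\phi$ preserves minimal polynomials, the same holds for every polynomial in $x_{\zeta'},x_{\zeta'}^*$ over $k_1$.

As $A$ is infinite-dimensional, an almost full family is nonzero, and so is each projection $\Pi(y^{(m)})$.
Thus, in the construction for $\zeta'$, the number $\zeta'_m$ is an eigenvalue of $y_5^{(m-1)}$.
By (c) and induction, $\zeta'_m\in k_1$ for every $m$.
This is impossible, because $k_1$ has finite transcendence degree over $k_0(\zeta_1,\zeta_2,\ldots)$.
\end{proof}

For $A=\M_{2^\infty}$, all these algebras are simple and unital, and their completion is the CAR algebra.
So \cite[Question 9.8]{M} has a negative answer even for simple singly generated R$^*$-algebras.

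\section{Questions}\label{questions}
We leave two points open.
First, the necessity of (F1) and (F2) was proved for every R$^*$-algebra, but their sufficiency only under (S).
By Example \ref{uhf}, this hypothesis is automatic after tensoring with $\M_{2^\infty}$.

\begin{question}
Does every R$^*$-algebra satisfy (S)?
Equivalently, is every finitely generated R$^*$-algebra singly generated?
\end{question}

Second, the algebra $\A^*(x)$ in Theorem \ref{main} has the same completion as $A$.
So the theorem does not decide whether a completion can fail to be AF, or even nuclear, as asked in \cite[Section 9]{M}.

\begin{question}
Is the completion of every finitely generated R$^*$-algebra AF?
\end{question}

If it is, then Corollary \ref{af} lists all completions of finitely generated R$^*$-algebras.

\begin{thebibliography}{99}
\bibitem{AAJZ} A. Alahmadi, H. Alsulami, S.K. Jain and E. Zelmanov, \emph{Matrix wreath products of algebras and embedding theorems}, arXiv:1703.08734.
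\bibitem{Am} S.A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.
\bibitem{Ge} L. Ge, \emph{On ``Problems on von Neumann algebras by R. Kadison, 1967''}, Acta Math. Sin. (Engl. Ser.) \textbf{19} (2003), 619--624.
\bibitem{M} M. Mori, \emph{On regular $^*$-algebras of bounded linear operators: A new approach towards a theory of noncommutative Boolean algebras}, arXiv:2107.05806.
\bibitem{OZ} C.L. Olsen and W.R. Zame, \emph{Some C$^*$-algebras with a single generator}, Trans. Amer. Math. Soc. \textbf{215} (1976), 205--217.
\bibitem{Po} S. Popa, \emph{Classification of amenable subfactors of type II}, Acta Math. \textbf{172} (1994), 163--255.
\bibitem{Th} H. Thiel, \emph{The generator rank of C$^*$-algebras}, arXiv:1210.6608.
\bibitem{VMD} J. Vidal, R. Mosseri and B. Dou\c{c}ot, \emph{Aharonov--Bohm cages in two-dimensional structures}, Phys. Rev. Lett. \textbf{81} (1998), 5888--5891.
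\bibitem{YHF} B. Yang, C. Hou and X. Fang, \emph{Kadison's open problem and R$^*$-algebras}, arXiv:2611.20690.
\end{thebibliography}
\end{document}
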